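# Non-orientable Lagrangians in rational 4-manifolds: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai, Ho and Li state that a nonzero mod 2 class in a rational 4-manifold is represented by a non-orientable Lagrangian surface, for some symplectic form, in every genus allowed by Audin's congruence. We give a short elementary proof for all non-characteristic classes. For the characteristic class of $\mathbb{CP}^2\#k\overline{\mathbb{CP}}{}^2$, we prove the statement when $k\le 7$ or $k=10,11$, and show that it is false for every other $k$.

## 1. Introduction

Surfaces are closed, connected and embedded, and $N_g=\#^g\,\mathbb{RP}^2$. Symplectic forms induce the given orientation. Homology has $\mathbb Z_2$ coefficients.

A rational 4-manifold $X$ is either $S^2\times S^2$ or $X_k=\mathbb{CP}^2\#k\overline{\mathbb{CP}}{}^2$. Let $H,E_1,\dots,E_k$ be the usual basis of $H_2(X_k)$. The *characteristic class* is the Poincaré dual of the second Stiefel–Whitney class. It is zero in $S^2\times S^2$, and in $X_k$ it is
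$$W_k=H+E_1+\dots+E_k .$$

The Pontryagin square $\mathcal P(A)\in\mathbb Z_4$ of $A\in H_2(X)$ is the square of any integral lift of $A$. We call an integer $g\ge1$

- *admissible* for $A$ if $2-g\equiv\mathcal P(A)\pmod 4$;
- *realized* in $A$ if, for some symplectic form on $X$, there is a Lagrangian $N_g$ in the class $A$.

### Previous results

Audin [Au] proved that every realized $g$ is admissible. The main theorem of Dai, Ho and Li [DHL, Theorem 1.3] cites this for necessity, as we do, and asserts the converse for every $A\neq0$:

> $(*)$ Every $g$ that is admissible for $A$ is realized in $A$.

Their argument uses the Li–Wu classification of Lagrangian sphere classes [LW], which rests on Seiberg–Witten theory and holomorphic curves. It also uses Lagrangian blow-up [Ri], a wavefront construction following Givental [Gi], and a fibre sum.

Other constructions cover special cases. Evans [Ev] describes an explicit Klein bottle in $S^2\times S^2$, and Fushida-Hardy and Wakelin [FW] treat $S^2\times S^2$ using grid diagrams. Adaloglou [Ad, §1.3] uses Cremona reflections for $g=1$ and $k\le8$.

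### The statement needs a correction

We have $\mathcal P(W_8)=-7\equiv1\pmod 4$, so $(*)$ predicts a Lagrangian $L\cong\mathbb{RP}^2$ in the class $W_8$ of $X_8$. **No such Lagrangian exists.**

Indeed, a Weinstein neighbourhood of $L$ is a rational homology ball with the same oriented boundary as the disc bundle of Euler number $-4$ over a sphere $S$. Replacing the former by the latter gives a closed 4-manifold $Y$ of signature $-8$. The manifold $Y\setminus S\cong X_8\setminus L$ is spin, so $w_2(Y)$ is either zero or dual to $S$. The first case contradicts Rokhlin's theorem that a spin 4-manifold has signature divisible by 16. The second contradicts the congruence $S\cdot S\equiv\operatorname{sign}Y\pmod 8$ for characteristic vectors.

The gap is in the proof of [DHL, Proposition 3.1]. For $l\ge1$, the sphere used for the class $H+E_1+\dots+E_{4l+3}$ has a nonzero even coefficient on one further exceptional class. For the characteristic class, no further exceptional class is available. The class $W_8$ must also be removed from the list in [Ad, §1.3].

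### What is new

**Theorem A.** *Statement $(*)$ holds for every nonzero, non-characteristic class in a rational 4-manifold.*

**Theorem B.** *Consider $W_k\in H_2(X_k)$, for which admissibility means $g\equiv k+1\pmod4$.*

1. *Every admissible $g\ge k-3$ is realized. If $k\ge10$, every admissible $g\ge k-7$ is realized.*
2. *If $k\in\{8,9\}$ or $k\ge12$, no $g\le4$ is realized. For all $k$, every realized $g$ satisfies $3g\ge k-9$.*

The least admissible $g$ is always at most 4. So these theorems decide $(*)$ in every case.

**Corollary.** *For $A\ne0$, statement $(*)$ fails exactly when $(X,A)=(X_k,W_k)$ with $k\in\{8,9\}$ or $k\ge12$.*

Theorem A is due to [DHL], and our contribution is its proof in Section 2. The only symplectic tools it uses are Darboux–Weinstein charts and Lagrangian surgery. To our knowledge, Theorem B is new apart from the range $g\ge k-3$, which the constructions of [DHL] also give. Gauge theory enters only in the non-existence results of Section 4.

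Theorem B determines all realized genera in $W_k$ for $k\le15$. For $k\ge16$ we only bound the least one.

## 2. Proof of Theorem A

### Two local moves

**Lemma 1.** *Let $L\subset(X,\omega)$ be a Lagrangian surface in the class $A$.*

*(a) For suitable symplectic forms, $X\#\overline{\mathbb{CP}}{}^2$ contains a Lagrangian copy of $L$ in the class $A$, and a Lagrangian $L\#\mathbb{RP}^2$ in the class $A+E$.*

*(b) If $L\cong N_g$, then $(X,\omega)$ contains a Lagrangian $N_{g+4}$ in the class $A$.*

Both moves are known [Ri, Gi], and a remark in [DHL] suggests using a torus for (b).

*Proof.* (a) Choose a Darboux ball $U\subset\mathbb C^2$ centred at $0$ that either misses $L$ or meets it in $U\cap\mathbb R^2$. Take the complex blow-up at $0$ and add to $\omega$ the form
$$\varepsilon\, i\partial\bar\partial\big(\psi(|z|)\log|z|^2\big),$$
where $\psi$ is a cutoff function equal to 1 near $0$. Near the exceptional curve, this term is the pullback of a Fubini–Study form on $\mathbb{CP}^1$. So the sum is smooth, and for small $\varepsilon>0$ it is Kähler on the blown-up ball.

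If $U$ misses $L$, we are done. Otherwise, complex conjugation reverses the new form, so its fixed set is Lagrangian. This fixed set is the real blow-up of the disc $U\cap\mathbb R^2$, a Möbius band. We obtain a Lagrangian $L\#\mathbb{RP}^2$ that agrees with $L$ outside the blown-up ball, so its class is $A$ or $A+E$. The mod 2 self-intersection of a Lagrangian is its Euler characteristic mod 2, which has changed. Hence the class is $A+E$.

(b) Choose a Darboux chart in which $L$ is the plane $z_2=\bar z_1$. The small Lagrangian torus
$$T=\{|z_1|=\varepsilon,\ |z_2-\varepsilon|=\varepsilon\}$$
is null-homologous. It meets $L$ transversally in two points, because the circles $|z_1|=\varepsilon$ and $|z_1-\varepsilon|=\varepsilon$ cross transversally in two points.

Lagrangian surgery [Po] replaces the two discs through a transverse intersection point by a Lagrangian annulus, inside a small ball. Apply it at both points. The result is connected, non-orientable, in the class $A$, and has Euler characteristic $\chi(L)+\chi(T)-4=\chi(L)-4$. ∎

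By (b), it suffices to realize the least admissible genus.

### The manifolds $X_k$

The Cremona involution $[x:y:z]\mapsto[yz:zx:xy]$ lifts to an automorphism of the blow-up of $\mathbb{CP}^2$ at the three coordinate points. After an isotopy it is the identity on a ball, so it extends over further connected summands. Thus, for any three distinct indices $i,j,l$, an orientation-preserving diffeomorphism of $X_k$ acts by
$$A\longmapsto A+(A\cdot R)R,\qquad R=H+E_i+E_j+E_l .$$
Such diffeomorphisms preserve admissibility and realizability, and they fix $0$ and $W_k$.

Let $A=aH+\sum_{i\in I}E_i$ be different from $0$ and $W_k$.

- If $a=0$ and $|I|\ge3$, take $i,j,l\in I$. Then $A\cdot R=1$, and $|I|$ drops by 3.
- If $a=1$ and $|I|\ge2$, take $i,j\in I$ and $l\notin I$, which is possible since $A\ne W_k$. Then $A\cdot R=1$, and $|I|$ drops by 1.

Repeating these steps, we reach one of four classes:

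| $A$ | $\mathcal P(A)$ | least admissible $g$ | Lagrangian |
|---|---|---|---|
| $H$ | $1$ | 1 | $\mathbb{RP}^2$ |
| $H+E_i$ | $0$ | 2 | $\mathbb{RP}^2\#\mathbb{RP}^2$ |
| $E_i$ | $-1$ | 3 | $T^2\#\mathbb{RP}^2$ |
| $E_i+E_j$ | $-2$ | 4 | $T^2\#\mathbb{RP}^2\#\mathbb{RP}^2$ |

To obtain the last column, start in $\mathbb{CP}^2$ with the real projective plane or with a small product torus. Apply Lemma 1(a) $k$ times. Blow up on the surface for each exceptional class that occurs in $A$, and off the surface for the others. This proves Theorem A for $X_k$.

### The manifold $S^2\times S^2$

Let $\sigma$ be the area form of the unit sphere $S^2=\mathbb{CP}^1$. Let $\alpha$ be the antipodal map, so that $\alpha^*\sigma=-\sigma$. Write $\Gamma_f$ for the graph of a map $f$. The Möbius bands in the next lemma are modelled on those in the Klein bottle of [Ev].

**Lemma 2.** *Let $f:C\to S^2$ be a nonconstant holomorphic map from a compact Riemann surface, with $n$ critical points, all simple. For some positive area form $\tau$ on $C$, there is a Lagrangian $L\cong C\#n\mathbb{RP}^2$ in $(C\times S^2,\tau+\sigma)$. It lies in the complement of $\Gamma_f$ and is homologous there to $\Gamma_{\alpha f}$.*

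*Proof.* Near a critical point $p$, let $u$ be a stereographic coordinate centred at $f(p)$. Choose a coordinate $z=re^{i\theta}$ on $C$ in which $f$ is $u=z^2$ for $r\le\delta$, where $\delta<1$ is small.

Choose a smooth function $\rho:[0,\delta^2]\to(0,\delta^2]$ with $\rho'>0$ and with $\rho(s)=s$ near $\delta^2$. On the punctured disc, replace $f$ by
$$h(re^{i\theta})=\rho(r^2)e^{2i\theta}.$$
Do this at every critical point, and put $h=f$ elsewhere. On each punctured disc,
$$h^*\sigma=\frac{16\rho\rho'}{(1+\rho^2)^2}\;r\,dr\wedge d\theta ,$$
with $\rho$ and $\rho'$ evaluated at $r^2$. So $h^*\sigma$ extends to a smooth positive area form $\tau$ on $C$.

The graph of $\alpha h$ is Lagrangian, since $\tau+(\alpha h)^*\sigma=0$. Let $L$ be its closure. Over each disc, $L$ is parametrized by
$$(r,\theta)\longmapsto\big(re^{i\theta},\ \alpha(\rho(r^2)e^{2i\theta})\big),\qquad -\delta\le r\le\delta .$$
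Since $\rho(0)>0$, this map is an immersion, and its only identification is $(r,\theta)\sim(-r,\theta+\pi)$. Its image is therefore an embedded Möbius band, and $L\cong C\#n\mathbb{RP}^2$.

Over each disc, both $L$ and $\Gamma_{\alpha f}$ lie in the 4-ball $\{|z|\le\delta\}\times\{|u|\ge1\}$, which misses $\Gamma_f$. Elsewhere they coincide and miss $\Gamma_f$. This gives the last assertion. ∎

Let $B=[S^2\times\mathrm{pt}]$ and $B'=[\mathrm{pt}\times S^2]$, and apply Lemma 2 with $C=S^2$.

- The map $f(z)=z^2$ gives an $N_2$ in the class $B$, where $\mathcal P(B)=0$. Swapping the factors handles $B'$.
- The map $f(z)=z^2+1/z$ has degree 3 and four simple critical points. It gives an $N_4$ in the class $B+B'$, where $\mathcal P(B+B')=2$.

These are the least admissible genera, so Theorem A is proved. ∎

## 3. The characteristic class: existence

We use Gompf's symplectic sum [Go]. Suppose two symplectic 4-manifolds contain symplectic surfaces of equal genus, equal area and opposite self-intersection. Remove small tubular neighbourhoods and glue the boundaries by an isomorphism of circle bundles that reverses the fibres. The result has a symplectic form that is unchanged away from the two surfaces.

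**Lemma 3.** *Let $\Sigma\subset(X,\omega)$ be a symplectic sphere of square $-2$, or a symplectic torus of square $-1$. Then, for some symplectic form on $X$, the class $[\Sigma]$ contains a Lagrangian sphere or a Lagrangian $N_3$, respectively.*

*Proof.* We first construct a symplectic manifold $M$ that is an $S^2$-bundle over $\Sigma$ with two disjoint sections $\Sigma_\pm$, such that:

- $\Sigma_+$ is symplectic and has square $-\Sigma\cdot\Sigma$;
- $M\setminus\Sigma_+$ contains a Lagrangian of the required type, homologous there to $\Sigma_-$.

For the sphere, take $M=S^2\times S^2$, with $\Sigma_+$ the diagonal and $\Sigma_-$ the Lagrangian antidiagonal $\Gamma_\alpha$.

For the torus, let $C$ be the compact genus one curve $y^2=u^4+1$, and let $f(u,y)=u$. The involutions
$$(u,y)\mapsto(-u,-y),\qquad (u,y)\mapsto(1/u,\,-y/u^2)$$
generate a group $G\cong\mathbb Z_2^2$, which acts on the $u$-sphere by rotations. It acts freely on $C$: the fixed points of the three nontrivial rotations are $\{0,\infty\}$, $\{\pm1\}$ and $\{\pm i\}$, and over each such point the corresponding involution swaps the two sheets.

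The four critical points of $f$, given by $u^4=-1$, are simple and form one $G$-orbit. Make the modification of Lemma 2 at one of them and transport it by $G$. Rotations preserve $\sigma$ and commute with $\alpha$, so $\tau$ and $L$ are $G$-invariant. Put
$$M=(C\times S^2)/G,\qquad \Sigma_+=\Gamma_f/G,\qquad \Sigma_-=\Gamma_{\alpha f}/G .$$
The graph $\Gamma_f$ is symplectic and has square $2\deg f=4$, so $\Sigma_+$ is a symplectic torus of square 1. The Lagrangian $L/G$ is the torus $\Sigma_-$ with one disc replaced by a Möbius band, inside a 4-ball that misses $\Sigma_+$. So it is an $N_3$ with the required properties.

In either case, rescale $M$ so that $\Sigma_+$ and $\Sigma$ have equal area. Form the symplectic sum of $X$ and $M$ along these surfaces, away from the Lagrangian. The piece glued into $X$ is a disc bundle with zero section $\Sigma_-$. The gluing map is an isomorphism of circle bundles, so it extends to a diffeomorphism from this disc bundle to the neighbourhood removed from $X$. Hence the sum is diffeomorphic to $X$, preserving orientation and taking $\Sigma_-$ to $\Sigma$. ∎

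**Proof of Theorem B(1).** Blow up $\mathbb{CP}^2$ at three points of a line. The proper transform of the line is a sphere of square $-2$ in the class $W_3$. Similarly, blowing up ten points of a smooth cubic gives a torus of square $-1$ in the class $W_{10}$. Both surfaces are symplectic for a Kähler form.

By Lemma 3 there is a Lagrangian sphere in $W_3$ and a Lagrangian $N_3$ in $W_{10}$. We also have $\mathbb{RP}^2$ in $W_0$. Blowing up on these surfaces by Lemma 1(a) realizes the following genera in $W_k$:
$$g=k+1\quad(k\ge0),\qquad g=k-3\quad(k\ge4),\qquad g=k-7\quad(k\ge10).$$
Lemma 1(b) gives all larger admissible genera. ∎

## 4. The characteristic class: obstructions

This section is needed only to show that the exceptions in the Corollary are genuine. Levine, Ruberman and Strle [LRS, §10] obtain related bounds from the theorems of Rokhlin and Furuta. We use two published results.

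**The Guillou–Marin theorem** [GM, Ma]. Let $F$ be a surface in the characteristic class of a closed, oriented, simply connected smooth 4-manifold $Y$. Let $e$ be its normal Euler number and let $b=\dim H_1(F)$. There is a function $q:H_1(F)\to\mathbb Z_4$ with $q(x+y)=q(x)+q(y)+2\,x\cdot y$ such that
$$\sum_{x\in H_1(F)} i^{q(x)}=2^{b/2}\exp\!\Big(\frac{2\pi i\,(\operatorname{sign}Y-e)}{16}\Big).\tag{1}$$
On a two-sided simple closed curve $\gamma\subset F$, it is given by $q(\gamma)=2\big(D\cdot F+o(D)\big)$. Here $D$ is a generic immersed disc bounded by $\gamma$ and normal to $F$ along $\gamma$. The number $D\cdot F$ counts interior intersections. The number $o(D)$ is the obstruction to extending the normal field of $\gamma$ in $F$ to a nowhere zero normal field of $D$.

**Bounds for spin manifolds.** A closed smooth spin 4-manifold with $b^+>0$ and signature $-16p<0$ has $b^+\ge2p+1$ [Fu]. If $p=2$, it has $b^+\ge6$ [FKM].

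The next lemma is the standard surgery on characteristic surfaces; compare [FK].

**Lemma 4.** *In the setting of (1), suppose that $e\ge1$ and $e\equiv\operatorname{sign}Y\pmod{16}$. Then there is a closed smooth spin 4-manifold $Z$ with*
$$\operatorname{sign}Z=\operatorname{sign}Y-e,\qquad b^+(Z)=b^+(Y)+b/2-1.$$

*Proof.* Suppose $b>0$. The sum in (1) equals $2^{b/2}>1$, so $q(x)=0$ for some $x\ne0$. Then $x\cdot x=0$, so $x$ is represented by a two-sided non-separating simple closed curve $\gamma$.

Choose $D$ as above. Frame $\gamma$ by $(v_1,v_2,v_3)$, where $v_1$ is tangent to $F$ and $v_2$ points into $D$. Replace the neighbourhood $(S^1\times D^3,\,S^1\times D^1)$ of $\gamma$ in $(Y,F)$ by $(D^2\times S^2,\,D^2\times\{\pm v_1\})$. Call the result $(Y',F')$.

The manifold $Y'$ is simply connected, has the same signature as $Y$, and has $b^+$ larger by one. The surface $F'$ is connected, and $b$ has dropped by 2. Its normal Euler number is still $e$, because the normal field $v_2$ extends over the two new discs.

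The group $H_2(Y')$ is generated by cycles outside the surgery region and by the sphere $\hat D$ obtained by capping $D$ with $D^2\times\{v_2\}$. Since $q(\gamma)=0$,
$$\hat D\cdot\hat D\equiv o(D)\equiv D\cdot F\equiv\hat D\cdot F'\pmod2 .$$
So $F'$ is again characteristic.

After $b/2$ such steps we have a characteristic sphere of square $e$. Blow up $e-1$ points on it to get a characteristic sphere of square 1. Its neighbourhood is a punctured $\mathbb{CP}^2$, and its complement is spin. Replacing the neighbourhood by a ball gives $Z$. ∎

**Proof of Theorem B(2).** Let $L\cong N_g$ be a Lagrangian in the class $W_k$. Its normal bundle is $T^*L$, so
$$e=-\chi(L)=g-2,\qquad \operatorname{sign}X_k-e=3-k-g .$$

*The cases $k=8,9$.* The cores of the $g$ cross-caps form an orthonormal basis of $H_1(L)$, on which $q$ takes values $\pm1$. So the sum in (1) is a product of $g$ factors $1\pm i$, and
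$$3-k-g\equiv \underbrace{\pm2\pm\dots\pm2}_{g\text{ terms}}\pmod{16}.$$
The admissible pairs with $g\le4$ are $(k,g)=(8,1)$ and $(9,2)$. Their left sides are $-6$ and $-8$, and both are impossible.

*The linear bound for $g\ge3$.* By admissibility, $k+g-3$ is even and positive. Choose $j\in\{0,\dots,7\}$ with $k+g-3+2j=16p$ for an integer $p\ge1$. Take the smooth connected sum of $L$ with $j$ copies of the standard $\mathbb{RP}^2\subset S^4$ of normal Euler number $+2$. This is a characteristic surface in $X_k$ with $b=g+j$ and $e=g-2+2j\ge1$.

Lemma 4 gives a spin manifold $Z$ with
$$\operatorname{sign}Z=-16p,\qquad b^+(Z)=(g+j)/2.\tag{2}$$
Furuta's bound $(g+j)/2\ge2p+1$ rearranges to $3g\ge k+5-2j$. Hence $3g\ge k-9$.

*The case $k\ge12$.* Suppose $g\le4$. Blowing up $4-g$ points on $L$, we may assume $g=4$. Then $k\equiv3\pmod4$, and the linear bound gives $k\le21$. So $k=15$ or $k=19$.

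- If $k=15$, then $j=0$, and (2) gives signature $-16$ with $b^+=2$. This contradicts [Fu].
- If $k=19$, then $j=6$, and (2) gives signature $-32$ with $b^+=5$. This contradicts [FKM].

Finally, if $g\le2$, we have just shown that $k\le11$. So $3g\ge k-9$ holds in this case too. ∎
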